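# Synchronization of Josephson Oscillations in a Pulsed Exciton-Polariton Junction

Claude

*Autonomous unpublished manuscript*

**Abstract:**
*We determine when the Josephson oscillations of an incoherently pumped polariton junction survive the average over realizations. In the limit of large condensates, the stochastic two-mode model with interactions and decaying reservoirs reduces exactly to a deterministic one with a Gaussian seed, at any ratio of gain to tunneling. For detuned, unequally pumped wells the realizations differ only by a delay. Averaging then multiplies each frequency component by a Gamma function, and the oscillation threshold is a crossover. For resonant wells there is a true threshold, set by an exceptional point. A single pulse whose gain decays through this point before condensation starts all realizations in phase, with full contrast even when the condensate finally grows much more slowly than it oscillates. The visibility can then be a non-monotonic function of the pump power.*

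Two quantum fluids joined by a weak link exchange particles at a rate fixed by their phase difference. In atomic bosonic Josephson junctions this exchange can be followed in time because every run starts from the same prepared state [1]. Exciton polaritons condense in semiconductor microcavities [2], and their junctions can likewise be prepared by a resonant laser [3]. A nonresonant pulse supplies no phase, however, and the condensates then grow out of noise.

Lagoudakis *et al.* [4] nevertheless observed Josephson oscillations in a signal averaged over millions of nonresonant pulses. They reproduced the effect in simulations of a two-mode model and gave a qualitative argument for gain much larger than the tunneling. They concluded that the realizations synchronize above a critical pump intensity. Other theoretical work has treated the stochastic buildup of coupled condensates [5], their dephasing [6] and their deterministic orbits [7]. Recent experiments recover the beats from delayed correlations [8] or reinforce them with a pulse train [9]. To our knowledge there is no formula for the visibility that survives a single pulse, and no necessary and sufficient condition for synchronization.

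Two known ideas bear on the problem. First, noise amplified from an unstable state acts as a random initial condition, or a random delay. This is the basis of passage time statistics [10], it has been proved for diffusions with time-independent coefficients [11], and the resulting jitter has been measured in polariton and photon condensates [12]. Second, a linear system swept slowly through an exceptional point forgets its initial state and leaves with both modes equally populated [13].

Here we combine these ideas to solve the synchronization problem for the nonlinear model of Ref. [4] in the limit of large condensates. We classify the pulses that synchronize the realizations and obtain the averaged signal of the detuned junction exactly in terms of one orbit. We then show that resonant wells possess a second mechanism, which escapes the limit that jitter imposes on the first.

Let 1/N be the reservoir depletion factor of Ref. [4], and let φ = (φ_L, φ_R) be the polariton field divided by √N. With ħ = 1 and J > 0, the truncated Wigner equations [14] are

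$$d\varphi=A\varphi\,dt+N^{-1/2}B\,dW,\qquad A=\mathrm{diag}\Big[\tfrac{R_j-\gamma}{2}-i(\varepsilon_j+g_j|\varphi_j|^2)\Big]-iJ\sigma_x, \tag{1}$$

$$\dot n_j=\kappa\Big(\frac{m_j}{r_{12}}-n_j\Big)-\gamma_2n_j-R_j|\varphi_j|^2,\qquad \dot m_j=-\kappa\Big(\frac{m_j}{r_{12}}-n_j\Big)-\gamma_1m_j. \tag{2}$$

Here n_j and m_j are the active and inactive exciton densities, and the transfer term is written so as to conserve excitons. The gain is R_j = r n_j^ν with ν a positive integer. The noise has B² = diag(R_j+γ)/2, and W is a standard complex Wiener process. The field starts in the vacuum, a circular Gaussian of covariance 1/(2N). The pulse sets m_j(0) = P_j and n_j(0) = 0, with P_L ≥ P_R. We also allow a single reservoir, with κ = 0 and n_j(0) = P_j.

Condensation takes a time of order ln N. To retain the decay of the reservoir during this time, we let N → ∞ with γ₁ and γ₂ fixed positive multiples of

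$$\eta=D/\ln N .$$

The rate κ is either fixed or a fixed multiple of η. The constant D and all other parameters are fixed.

Without depletion, n_j = P_j f(T) + O(η + e^{−ct}), where T = ηt and c > 0. The function f is a decaying exponential or a difference of two exponentials, so it has a single maximum. Put Δ = R_L − R_R, δ = ε_L − ε_R and w = Δ/2 − iδ. The eigenvalues λ_± of A at φ = 0 give the growth rates

$$\Lambda_\pm(T)=2\,\mathrm{Re}\,\lambda_\pm=\tfrac12(R_L+R_R)-\gamma\pm\mathrm{Re}\sqrt{w^2-4J^2}. \tag{3}$$

The real part of the root is nondecreasing in Δ, since its derivative is ½Re(1−4J²/w²)^{−1/2} ≥ 0. Hence Λ₊ is positive on a single interval of T, and so is the gap Λ₊ − Λ₋. The gap is open exactly when Δδ ≠ 0 or Δ > 4J. The eigenvalues coincide only at the exceptional point δ = 0, Δ = 4J.

We consider pulses above the condensation threshold, which means ∫max(Λ₊,0)dT > D. Let T₀ be the start of the interval where Λ₊ > 0, and define the ignition time T\* by

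$$\int_{T_0}^{T^*}\Lambda_+\,dT=D .$$

Stars denote values at T\*, and Λ = Λ₊(T\*) > 0. There are three cases.

- **A.** The gap is open at T\*.
- **B.** δ = 0 and Δ\* < 4J, but Δ > 4J somewhere in (T₀, T\*).
- **C.** The wells are equally pumped, or δ = 0 and Δ < 4J throughout [T₀, T\*].

These omit only the borderline resonant pulses with Δ\* = 4J or max Δ = 4J. The simulations of Ref. [4] have detuned, unequally pumped wells, as in case A.

By the *frozen equations* we mean Eqs. (1) and (2) with η = 0 and no noise. They have an equilibrium at φ = 0 and the starred densities. Let ξ lie in the span of the eigenvectors of A\* with growth rate Λ. We shall see that exactly one frozen solution Φ_ξ leaves this equilibrium as e^{A\*s}ξ when s → −∞, with errors o(e^{Λs/2}) in the field and the densities.

Our first result is that all randomness resides in this seed. There are deterministic times t_N, with ηt_N → T\*, and circular Gaussian vectors ξ with ⟨|ξ|²⟩ = 1, such that

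$$\varphi(t_N+s)-\Phi_\xi(s)\to0 \tag{4}$$

in probability, uniformly for bounded s. The corresponding differences of the mean populations, coherence and imbalance z = (|φ_L|²−|φ_R|²)/|φ|² also vanish. With ζ a standard complex Gaussian number,

$$\xi=\zeta v\quad\text{(A)},\qquad \xi=\zeta\Big(\cos\frac{\chi_N}{2},\,-i\sin\frac{\chi_N}{2}\Big)\quad\text{(B)}. \tag{5}$$

Here v is the dominant unit eigenvector of A\*, and χ_N is deterministic. In case C the covariance of ξ stays bounded away from singular matrices. *The relative phase and imbalance of the seed are therefore the same in every realization if and only if the gap has been open at some time during the growth.*

The second result concerns case A. Up to a global phase, every realization is the single orbit Φ_v, delayed by τ = −Λ⁻¹ ln|ζ|². Each of the above observables O has the mean

$$\langle O(s)\rangle=\int\Lambda\,e^{-\Lambda\tau-e^{-\Lambda\tau}}\,O\big(\Phi_v(s-\tau)\big)\,d\tau .$$

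A component e^{iΩs} of the single-shot signal is thus multiplied by Γ(1+iΩ/Λ), whose modulus is

$$G(\Omega/\Lambda)=\sqrt{\frac{\pi\Omega/\Lambda}{\sinh(\pi\Omega/\Lambda)}}. \tag{6}$$

This holds for any loss and any interaction strength. Since G never vanishes, there is no critical pump for the survival of an oscillation. The crossover is steep, however: G is 0.009, 0.15 and 0.52 for Λ/Ω = 1/4, 1/2 and 1.

Eq. (6) also gives a mechanism for the small saw-tooth amplitude reported in Ref. [4]. If a single shot beats steadily as φ_Lφ̄_R = c₀ + c₁cos Ωs + ic₂sin Ωs, averaging multiplies c₁ and c₂ by G and shifts the time origin. For G|c₁| < |c₀| < |c₁| the phase winds in every shot, while the phase of the averaged coherence only swings by ±arctan[G|c₂|/(c₀²−G²c₁²)^{1/2}].

The third result is that case B escapes Eq. (6). Fix the starred active densities, with Δ\* > 0 and (R_L\*+R_R\*)/2 > γ, and fix the loss and the interactions. Let J increase while the junction stays in case B. This is always possible: choose P_j so that Δ peaks above 4J, and choose D so that ignition occurs at the prescribed gain on the falling edge. Then, for every S,

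$$\lim_{J\to\infty}\ \limsup_{N\to\infty}\ \Big\langle\sup_{|s|\le S}\big|z(t_N+s)-\cos(2Js+\chi_N)\big|\Big\rangle=0 . \tag{7}$$

The averaged oscillation has full contrast in the very limit Λ/Ω → 0 in which Eq. (6) gives zero.

The fourth result displays all three cases in one junction. Take γ = g_j = δ = 0 and a single reservoir in the left well, with ν = 1 and undepleted gain R₀e^{−T}. Let V be the amplitude of ⟨z(s)⟩, with N → ∞ taken first and then s → ∞. With an absolute constant K,

$$\begin{aligned}
&V=G(2J/\Lambda),\quad\Lambda=\tfrac12R^*+\sqrt{\tfrac14R^{*2}-4J^2}, && R^*>4J,\\
&1-K(R^*/J)^2\le V\le1, && R^*\le2J,\ R_0>4J,\\
&|V-F(R_0/4J)|\le KR^*/J, && R^*\le2J,\ R_0<4J,
\end{aligned} \tag{8}$$

where F(p) = 1/p − (1−p²)p⁻² artanh p. As R\* → 0 the visibility tends to F(min(1, R₀/4J)). It reaches one, non-analytically, at the critical gain R₀ = 4J.

Now fix a sample with D > 2J. The ignition condition is D = ∫Λ₊dR/R, taken from R\* to R₀. It gives R₀ > 4J already at the condensation threshold, and R\* rises from 0 to ∞ with the pump. The visibility thus starts at 1, has fallen to G(1) = 0.52 when R\* is just above 4J, and returns to 1 at high power.

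Physically, the two mechanisms use different clocks. In case A the oscillation is launched by the depletion of the reservoir, whose timing depends on |ζ|. In case B it is launched when the decaying gain passes the exceptional point. The field is then far above the noise and far below saturation, so this moment is the same in every realization.

We now derive these results, beginning with the linear stage. Times are restricted to ηt ≤ T\* + h, with h small and fixed. The letters K and c denote positive constants independent of N, and X ≲ Y means X ≤ N^{o(1)}Y uniformly in time. Let A⁰(t) and B⁰(t) be A and B at φ = 0 and the undepleted densities, and let U(t,t′) be the propagator of A⁰. Let φ⁰ solve Eq. (1) with these matrices and with the same noise and initial value as φ. It is a circular Gaussian with covariance

$$\begin{aligned}
C(t)&=\frac{U(t,0)U(t,0)^\dagger}{2N}+\frac1N\int_0^tU(t,t')B^0(t')^2U(t,t')^\dagger dt'\\
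&=\frac1{2N}+\frac1N\int_0^tU(t,t')\,\mathrm{diag}\big(R_j(t')\big)\,U(t,t')^\dagger dt' .
\end{aligned} \tag{9}$$

The second form follows from A⁰ + A⁰† = diag(R_j−γ).

We need bounds that remain valid across the exceptional point. The singular values of U(t,t′) obey

$$\exp\int_{t'}^t\Lambda_-\ \lesssim\ \sigma_{\min}^2\le\sigma_{\max}^2\ \lesssim\ \exp\int_{t'}^t\Lambda_+ . \tag{10}$$

Indeed, the triangular form of a constant 2×2 matrix gives ‖e^{Aℓ}‖ ≤ (1+Kℓ)e^{Λ₊ℓ/2}. Divide the time interval into blocks of length ℓ. The initial period t < η^{−1/2} costs a factor N^{o(1)}, and on each later block A⁰ is constant up to o(1). The total excess factor is at most (2+Kℓ)^{K/(ηℓ)}, which is an arbitrarily small power of N for large ℓ. This proves the upper bound. The lower one follows from σ_min σ_max = |det U| and Liouville's formula.

On a closed interval of T with distinct eigenvalues we can say more. In the instantaneous eigenbasis v_± the generator is diag(λ₊,λ₋) + O(η+e^{−ct}). The correction has a bounded time integral, so Eq. (10) holds with constants in place of N^{o(1)}. If moreover T > 0 and the gap is open, the ratio q of the v₋ component to the v₊ component satisfies

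$$\dot q=(\lambda_--\lambda_+)q+O(\eta)(1+|q|^2).$$

Starting from zero, q stays O(η). The same is true of 1/q backward in time. There are hence two solutions

$$\varphi_\pm(t)=\exp\Big[\int^t\lambda_\pm+O(1)\Big]\big[v_\pm+O(\eta)\big]. \tag{11}$$

Put H(t) = ∫₀ᵗ max(Λ₊,0)dt′, so that H(T\*/η) = ln N. We claim that

$$\mathrm{tr}\,C(t)=N^{-1+o(1)}e^{H(t)} . \tag{12}$$

The upper bound follows from Eqs. (9) and (10). For the lower bound, C ≥ 1/(2N) always, and so tr C(t) ≥ ‖U(t,T₀/η)‖²/(2N) for t ≥ T₀/η. Split this propagator into three factors, the middle one covering a closed subinterval of the single interval where the gap is open. Bound the outer factors by σ_min and the middle one by φ₊. Only the integral of the gap outside the subinterval is lost, and this can be made an arbitrarily small multiple of ln N.

Define t_N as the first time at which tr C = 1. Eq. (12) gives ηt_N → T\*. We measure fields against the envelope a(t) = e^{[H(t)−H(t_N)]/2}. For any adapted matrix B̃ with ‖B̃‖ ≤ b, the root mean square of

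$$\sup_{t\ge t'}\frac{N^{-1/2}}{a(t)}\Big|\int_{t'}^tU(t,t'')\tilde B\,dW\Big|\quad\text{is}\quad\lesssim b\,e^{-H(t')/2}. \tag{13}$$

This follows from Eq. (10), Itô's isometry, and Doob's inequality on each of the O(ln N) unit time intervals. In particular, noise injected after (T₀+h)/η contributes only O(N^{−c})a(t).

We can now identify the seed φ⁰(t_N). Let t₁ = t_N − h/η.

In case A, expand φ⁰(t_N−2h/η) in the two solutions (11). By Eq. (12) and the gap, the φ₋ part is O(N^{−c})a(t) for t ≥ t₁, as is the later noise. Thus φ⁰(t_N) = ζv + o(1).

In case B, discard the noise after t′ = (T₀+h)/η. By Eq. (12) and Liouville's formula, the remaining covariance UC(t′)U† has determinant

$$\lesssim\exp\Big[-\int_{t'}^{t_N}(\Lambda_+-\Lambda_-)\Big]\le N^{-c}.$$

So C(t_N) approaches rank one. In the coordinates x = (φ_L, iφ_R), the matrix A⁰ is real apart from a multiple of the identity, and Eq. (9) shows that C is real. A real covariance of rank one gives Eq. (5).

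In case C, both singular values of U(t,t′) are comparable to exp(½∫Λ₊) on all of [0,t_N]. For γ > 0, each term in the first form of Eq. (9) has a bounded condition number, and hence so has their sum. For γ = 0 we have ‖B⁰‖² ≤ Λ₊, so the integral is at most K times the first term, and the conclusion is the same.

In all cases we also have

$$\langle|\varphi^0(t_1)|^2\rangle\le Ka(t_1)^2,\qquad\|U(t,t')\|\le K\frac{a(t)}{a(t')}\quad(t\ge t'\ge t_1). \tag{14}$$

The second bound is Eq. (10) with constants. The first follows from tr C(t_N) = 1, using the form of φ₊ in case A and the bound on σ_min in cases B and C.

Next we restore the nonlinearity. The densities are nonnegative and bounded, and the linear part of Eq. (2) preserves positivity and does not increase their sum. They therefore differ from their undepleted values by at most K∫₀ᵗ|φ|², and

$$\|A-A^0\|+\|B-B^0\|^2\le K\Big(|\varphi|^2+\int_0^t|\varphi|^2\Big). \tag{15}$$

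Up to t₁ we have a ≤ N^{−c} for some c. Stop the process if |φ| reaches N^{c/10}a. Before that time the right side of Eq. (15) is ≲ N^{−9c/5}. Duhamel's formula with Eqs. (10) and (13) then gives sup|φ−φ⁰|/a ≲ N^{−9c/10} and sup|φ⁰|/a ≲ 1, both in root mean square. With probability tending to one the process is not stopped, and φ(t₁) − φ⁰(t₁) = o(a(t₁)).

After t₁ we use Eq. (14). Outside an event of probability K/M² + o(1), it gives |φ⁰| ≤ Ma. As long as |φ| ≤ 2Ma, the right side of Eq. (15) is at most KM²a² + o(η), because a grows exponentially. Duhamel's formula now yields

$$|\varphi-\varphi^0|\le[KM^3a^2+o(1)]\,a, \tag{16}$$

and the densities deviate by at most KM²a² + o(1). For S large enough, depending on M, Eq. (16) keeps |φ| below 2Ma until t_N − S. Both estimates therefore hold up to that time.

To construct Φ_ξ, let X be the deviation of the field and densities from the frozen equilibrium. Then Ẋ = 𝒜X + Q(X), where Q is a polynomial with no constant or linear part and ‖e^{𝒜s}‖ ≤ Ke^{Λs/2} for s ≥ 0. The required behavior at −∞ is equivalent to

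$$X(s)=(e^{A^*s}\xi,0)+\int_{-\infty}^se^{\mathcal A(s-s')}Q\big(X(s')\big)\,ds' . \tag{17}$$

In the norm sup_{s≤−S} e^{−Λs/2}|X(s)|, the integral has Lipschitz constant O(e^{−ΛS/2}) on any fixed ball. For large S there is thus a unique solution, continuous in ξ. It extends to all s because |φ|² + Σ(n_j+m_j) cannot increase.

On bounded intervals of s, Eqs. (1) and (2) tend to the frozen equations, and φ⁰(t_N+s) − e^{A\*s}φ⁰(t_N) → 0. The paths are tight by Eq. (16). Any joint limit of path and seed along a subsequence solves the frozen equations. By Eq. (16), with M arbitrary, it almost surely has the asymptotics that define Φ_ξ. Uniqueness and continuity in ξ now prove Eq. (4).

The means follow as well. The total population 𝒩 = |φ|² + Σ(n_j+m_j) has drift at most K/N and quadratic variation rate at most K𝒩/N, so ⟨𝒩²⟩ stays bounded. The imbalance is bounded, and Φ_ξ ≠ 0 almost surely.

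Eq. (6) is now immediate. The frozen equations are invariant under time shifts and global phase rotations. Uniqueness therefore gives Φ_{ζv}(s) = e^{iθ}Φ_v(s−τ) for some θ, with e^{−Λτ} = |ζ|². Since |ζ|² is exponentially distributed, τ has the stated density, and

$$\langle e^{-i\Omega\tau}\rangle=\int_0^\infty E^{i\Omega/\Lambda}e^{-E}\,dE=\Gamma(1+i\Omega/\Lambda).$$

To prove Eq. (7), introduce ρ = |x|², Z = z + 2i Re(x₁x̄₂)/ρ and Y = 2 Im(x₁x̄₂)/ρ. For δ = 0 the frozen equations give

$$\dot Z=2iJZ+\tfrac\Delta2(1-zZ)+i\mu Y,\qquad\dot Y=-\tfrac\Delta2zY-\mu\,\mathrm{Im}Z, \tag{18}$$

where μ = ρ[g_L − g_R + (g_L+g_R)z]/2. Set Z̃ = Ze^{−2iJs}. The variables Z̃, Y, ρ and the densities are bounded. They obey smooth equations in which J appears only through a periodic dependence on 2Js. By the first-order averaging theorem [15], on a fixed interval such variables stay within O(1/J) of the solution of the period-averaged equations. As z, Im Z and z Im Z average to zero, these equations include

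$$\dot Y=0,\qquad\dot{\tilde Z}=\tfrac i4(g_L+g_R)\rho\,Y\tilde Z .$$

The seed (5) has Y = 0 and Z = e^{iχ_N}. Its linear evolution keeps Y = 0 and, on fixed intervals, Z̃ = e^{iχ_N} + O(1/J).

For J ≥ Δ\*/2, the rate Λ and the constants in Eq. (17) are independent of J. At a time −S′ the direction of Φ_ξ therefore differs from the linear one by O(e^{−ΛS′/2}), uniformly in J and χ_N. The integral of ρ up to time S is uniformly bounded too, so this error is amplified by at most a constant in the averaged equations. Letting J → ∞ and then S′ → ∞ gives Z̃ − e^{iχ_N} → 0 on [−S,S] for every ζ ≠ 0. Bounded convergence yields Eq. (7).

Finally we derive Eq. (8). Put ι = −iσ_y and take ε_j = 0. The frozen equations are

$$\dot x=\big[J\iota+\tfrac R4(1+\sigma_z)\big]x,\qquad R=R^*-r|x|^2 .$$

The depleted fraction u = 1 − R/R\* obeys

$$\frac d{ds}\ln\frac u{1-u}=R^*\frac{|x_1|^2}{|x|^2}.$$

On any interval of length 1/J, the mean of |x₁|²/|x|² is at least some c > 0 that depends only on an upper bound for R\*/J. Otherwise a uniform limit of normalized solutions would have x₁ ≡ 0, and the equation for x₁ would force x₂ ≡ 0. Let s_h be the time at which u = 1/2. Then |ln[u/(1−u)]| ≥ cR\*(|s−s_h| − 1/J), and so

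$$\int_{-\infty}^{s_h}(R^*-R)\,ds+\int_{s_h}^\infty R\,ds\le K. \tag{19}$$

Since R is integrable at late times, Z̃ has a limit Z_∞, and V = |⟨Z_∞⟩|. In cases A and B, x is a complex multiple of a real vector, so |Z_∞| = 1. Every realization oscillates with full contrast at frequency 2J, and Eq. (6) gives the first line of Eq. (8).

For the other two lines let k = R\*/4J ≤ 1/2, β = artanh(R/4J) and Ω = (4J²−R²/4)^{1/2}. The vector y = e^{−βσ_x/2}x satisfies

$$\dot y=\Big[\frac R4+\frac\Omega2\,\iota-\frac{\dot\beta}2\,\sigma_x\Big]y . \tag{20}$$

Because R is monotonic, ∫|β̇|ds = O(k). With Λ = R\*/2 it follows that

$$x(s)=\exp\Big[\frac{\Lambda s}2-\frac14\int_{-\infty}^s(R^*-R)\Big]e^{\Theta\iota/2}[1+O(k)]\,\xi,\qquad\Theta=\Omega^*s+\int_{-\infty}^s(\Omega-\Omega^*).$$

Here ξ is written in the coordinates x, and the matrix 1 + O(k) has a bounded inverse. Evaluating this at s_h and using Eq. (19) gives Λs_h = ln(R\*/r) − ln|ξ|² + O(1).

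We have |dΩ/dR| ≤ k. Hence 2J − Ω\* ≤ 2kΛ, and by Eq. (19) Θ − 2Js tends to (Ω\*−2J)s_h + O(k). Therefore

$$Z_\infty=e^{i\theta_0}Z(\xi)+O(k)\big(1+\big|\ln|\xi|\big|\big), \tag{21}$$

with θ₀ deterministic. The error has mean square O(k²), since ⟨ln²|ξ|⟩ is uniformly bounded for normalized circular Gaussians. In case B, Z(ξ) is deterministic, and both it and Z_∞ have modulus one. Thus V ≥ 1 − ½⟨|Z_∞ − e^{iθ₀}Z(ξ)|²⟩, which is the second line of Eq. (8).

In case C we need the covariance of the seed. Eq. (20) also governs the linear stage, where R = R₀e^{−ηt}, β̇ = O(η), β̈ = O(η²) and Ω ≥ Ω₀ = Ω(R₀) > 0. In the frame rotating at Ω/2 the σ_x term oscillates, and one integration by parts bounds its total effect by O(η). By the second form of Eq. (9), the covariance of y at t_N is, up to a rotation, a scalar factor and o(1),

$$\int_0^\infty e^{-R_0t/2}\,e^{-\Omega_0t\iota/2}\,y_0y_0^{\mathsf T}\,e^{\Omega_0t\iota/2}\,dt,$$

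with y₀ a real vector. Its eigenvalues are proportional to 1 ± p, where

$$p=\frac{R_0/2}{|R_0/2+i\Omega_0|}=\frac{R_0}{4J}.$$

As for partially polarized thermal light [16], the intensities along the principal axes are proportional to (1+p)E₁ and (1−p)E₂. Here E₁ and E₂ are independent exponential variables, and the relative phase is uniform. Since (E₁−E₂)/(E₁+E₂) is uniform on [−1,1],

$$|\langle Z(y)\rangle|=\frac12\int_{-1}^1\frac{q+p}{1+pq}\,dq=F(p).$$

With Z(ξ) = Z(y) + O(k), Eq. (21) gives the last line of Eq. (8).

In conclusion, the realizations of a pulsed polariton junction share a relative phase and imbalance exactly when the two growth rates have differed at some time before condensation. Gain much larger than the tunneling is not required. If the rates still differ at ignition, the averaged oscillations are reduced by the factor (6). If they have merged at an exceptional point, the decay of the reservoir times the oscillation and the contrast can be complete.

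These are limit results for the truncated Wigner model. The small parameter is 1/ln N, so a quantitative comparison with Ref. [4], whose simulations use N = 100, would need corrections that we have not computed. The second mechanism also needs resonance during the growth. A fixed detuning returns the junction to case A as N → ∞, and the reservoir blue shift, absent from Eq. (1), would have to be small or compensated. Tunable double wells could test the resulting minimum of the visibility as a function of pump power.

[1] M. Albiez *et al.*, Phys. Rev. Lett. **95**, 010402 (2005); S. Levy *et al.*, Nature **449**, 579 (2007).

[2] J. Kasprzak *et al.*, Nature **443**, 409 (2006).

[3] M. Abbarchi *et al.*, Nat. Phys. **9**, 275 (2013).

[4] K. G. Lagoudakis, B. Pietka, M. Wouters, R. André and B. Deveaud-Plédran, Phys. Rev. Lett. **105**, 120403 (2010), arXiv:1004.2216.

[5] D. Read, Y. G. Rubo and A. V. Kavokin, Phys. Rev. B **81**, 235315 (2010).

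[6] D. Racine and P. R. Eastham, arXiv:1310.3641.

[7] A. Rahmani and F. P. Laussy, arXiv:1603.05971.

[8] E. Rozas *et al.*, arXiv:2612.31064.

[9] R. V. Cherbunin *et al.*, arXiv:2608.14100.

[10] F. Haake, J. W. Haus and R. Glauber, Phys. Rev. A **23**, 3255 (1981).

[11] Y. Bakhtin, Stochastic Process. Appl. **118**, 839 (2008); J. Baker, P. Chigansky, K. Hamza and F. C. Klebaner, arXiv:1802.06231.

[12] M. V. Kochiev *et al.*, arXiv:1901.09633; B. T. Walker *et al.*, arXiv:1908.05568.

[13] B. Longstaff and E.-M. Graefe, arXiv:1906.03073; for an experiment with magnon polaritons see arXiv:2511.03899.

[14] M. Wouters and V. Savona, Phys. Rev. B **79**, 165302 (2009).

[15] J. A. Sanders, F. Verhulst and J. Murdock, *Averaging Methods in Nonlinear Dynamical Systems*, 2nd ed. (Springer, 2007), Chap. 2.

[16] J. W. Goodman, *Statistical Optics* (Wiley, 1985), Chap. 4.
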